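\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\as}{\quad\mathrm{a.s.}}
\allowdisplaybreaks

\begin{document}

\title{Almost Sure Limit Theorems and Strong Approximations\\ for Arbitrary Symmetric Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every limit theorem in distribution for symmetric statistics of an i.i.d.\ sample or array holds almost surely in logarithmic average. No moment, regularity or approximation condition is needed, and invariance under a transitive group is enough. For unbounded test functions, the exact integrability condition is $L\log L$. For symmetric statistics we also obtain a distribution-free Bernstein inequality, a rate of optimal order in the Kolmogorov distance, and a Brownian approximation of the logarithmic averages. Finally, we prove almost sure limit theorems for step-reinforced random walks and their centers of mass with arbitrary steps.

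\vskip 0.2cm
\noindent{\it MSC:} primary 60F15; secondary 60E15, 60F05, 60G50
\vskip 0.2cm
\noindent{\it Keywords:} Almost sure central limit theorem, symmetric statistic, strong approximation, law of the iterated logarithm, step-reinforced random walk
\end{abstract}

\section{Introduction and main results}

Put $h_n=\sum_{k=1}^n1/k$. Random elements $\{T_n,n\ge1\}$ of a separable metric space are said to obey the almost sure limit theorem (ASLT) with limit law $\nu$ if
\begin{equation}\label{ASLT}
\frac1{h_n}\sum_{k=1}^n\frac1k\,\delta_{T_k}\Rightarrow\nu\as
\end{equation}
By dominated convergence, \eqref{ASLT} forces the laws $\mathcal L(T_k)$ to satisfy
\begin{equation}\label{mean}
\frac1{h_n}\sum_{k=1}^n\frac1k\,\mathcal L(T_k)\Rightarrow\nu ,
\end{equation}
which holds in particular when $T_n\Rightarrow\nu$. The basic problem of the subject is to decide when \eqref{mean} implies \eqref{ASLT}.

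For normalized i.i.d.\ sums with a Gaussian limit, \eqref{ASLT} is the almost sure central limit theorem of Brosamler \cite{Br}, Schatte \cite{Sch} and Lacey and Philipp \cite{LP}. It was extended to more general sums in \cite{BD,IL99}, and to many nonlinear statistics, such as maxima \cite{FS} and $U$-statistics \cite{HKM}. The standard general result is that of Berkes and Cs\'aki \cite{BC}. For $T_n=t_n(X_1,\dots,X_n)$ with independent $X_i$, it shows that \eqref{mean} implies \eqref{ASLT} provided there are functions $t_{k,n}$ with
\begin{equation}\label{BCcond}
\E\big(|T_n-t_{k,n}(X_{k+1},\dots,X_n)|\wedge1\big)\le C\big(\log_+\log_+(n/k)\big)^{-1-\varepsilon}.
\end{equation}
A second method starts from a strong approximation of the underlying sequence by Brownian motion. Berkes and H\"ormann \cite{BH} used it to treat unbounded test functions. Hu, Wang and Dong \cite{HWD} extended their result to general sequences and applied it to step-reinforced random walks.

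Both methods require quantitative information about the particular statistic, which may be unavailable or false. For example, the fractional part of a sum of $n$ uniform variables is independent of $X_2,\dots,X_n$, so it violates \eqref{BCcond}. We show that for symmetric statistics no such information is needed. This applies also to the finer questions of the theory: unbounded test functions, rates, and invariance principles.

Let $\{X_e\}$ be independent random elements of a measurable space, indexed by the finite nonempty sets $e\subset\mathbb N$, such that the law of $X_e$ depends only on $|e|$. An i.i.d.\ sample corresponds to using only the singletons, and random graphs and symmetric matrices use pairs. Write $[n]=\{1,\dots,n\}$ and $\F_n=\sigma(X_e:e\subset[n])$. A permutation $\pi$ acts by $(X_e)\mapsto(X_{\pi e})$. We call an $\F_n$-measurable random element $T_n$
\begin{itemize}
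\item a \emph{symmetric statistic} (of order $n$) if it is invariant under all permutations of $[n]$;
\item a \emph{transitive statistic} (of order $n$) if it is invariant under some group of permutations that acts transitively on $[n]$, for instance the cyclic shifts.
\end{itemize}
The same terms apply to events. In a sequence, the $n$th term has order $n$. Neither the statistics nor the groups need be related for different $n$.

\begin{theorem}\label{T1}
Let $\{T_n,n\ge1\}$ be transitive statistics with values in a separable metric space. For any uniformly bounded Borel functions $f_k$,
\begin{equation}\label{center}
\frac1{h_n}\sum_{k=1}^n\frac{f_k(T_k)-\E f_k(T_k)}k\to0\as
\end{equation}
Moreover, \eqref{ASLT} and \eqref{mean} are equivalent. In particular, $T_n\Rightarrow\nu$ implies the ASLT.
\end{theorem}

\begin{remark}
The proof is short. It rests on a variance inequality that goes back to Hoeffding \cite{Ho} and, in terms of maximal correlation, to Dembo, Kagan and Shepp \cite{DKS}. Its consequence for the ASLT appears not to have been noticed. Neither invariance nor identical distribution can simply be dropped: take $T_n=X_1$, which is also the $n$th partial sum if $X_2=X_3=\dots=0$. The results of \cite{BC,HWD} also cover sequences outside our framework.
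\end{remark}

Next we allow unbounded test functions.

\begin{theorem}\label{T2}
\begin{enumerate}
\item Let $\{Y_k\}$ be real transitive statistics. Suppose that $\PP(|Y_k|>x)\le C\,\PP(Y>x)$ for all $k$ and $x\ge0$, where $Y\ge0$ and $\E(Y\log^+Y)<\infty$. Then
\[
\frac1{h_n}\sum_{k=1}^n\frac{Y_k-\E Y_k}k\to0\as
\]
\item Let $\nu$ be a law on $\mathbb R$ and let $f\ge0$ be a Borel function with $\int f\log^+f\,d\nu=\infty$. There are symmetric statistics $T_k$ of an i.i.d.\ sample, each with law $\nu$, such that
\[
\limsup_{n\to\infty}\frac1{h_n}\sum_{k=1}^n\frac{f(T_k)}k=\infty\as
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $T_n\Rightarrow\nu$, that $f$ is $\nu$-a.e.\ continuous, and that $Y_k=f(T_k)$ is dominated as in part 1. Then the logarithmic averages of $f(T_k)$ converge a.s.\ to $\int f\,d\nu$. For i.i.d.\ sums, Ibragimov and Lifshits \cite{IL98} need only a sufficiently regular majorant of $f$ with finite Gaussian integral. Part 2 shows that the additional logarithm is unavoidable for general statistics.
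\end{remark}

For symmetric statistics, the speed of convergence can be bounded independently of the statistic and of the sample distribution.

\begin{theorem}\label{T3}
\begin{enumerate}
\item Let $\{Y_k\}$ be centered, square integrable symmetric statistics with $Y_k\le1$, and put $v_n=\sum_{k=1}^n\Var(Y_k)/k$. For all $n$ and $x>0$,
\begin{equation}\label{Bern}
\PP\Big(\sum_{k=1}^n\frac{Y_k}k>\sqrt{8v_nx}+2x\Big)\le e^{-x}.
\end{equation}
\item For any real symmetric statistics $\{T_k\}$,
\begin{equation}\label{Kol}
\limsup_{n\to\infty}\sqrt{\frac{\log n}{2\log\log\log n}}\;\sup_{y\in\mathbb R}\Big|\frac1{h_n}\sum_{k=1}^n\frac{I(T_k\le y)-\PP(T_k\le y)}k\Big|\le1\as
\end{equation}
\end{enumerate}
\end{theorem}

The logarithmic averages also admit a strong approximation, whether or not the statistics themselves do.

\begin{theorem}\label{T4}
Let $\{Y_k\}$ be centered symmetric statistics with $\sup_k\E|Y_k|^r<\infty$ for some $r\in(2,4]$. Put $A_n=\sum_{k=1}^nY_k/k$ and $s_n^2=\Var(A_n)$. Then $s_n^2\le4\sum_{k=1}^n\Var(Y_k)/k$. For each $\varepsilon>0$, an extension of the probability space carries a standard Brownian motion $W$ such that
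\begin{equation}\label{SIP}
A_n-W(s_n^2)=o\big((\log n)^{1/r+\varepsilon}\big)\as
\end{equation}
Consequently,
\begin{equation}\label{LIL}
\limsup_{n\to\infty}\frac{|A_n|}{\sqrt{2\log n\log\log\log n}}\le2\limsup_{k\to\infty}\|Y_k\|_2\as
\end{equation}
\end{theorem}

\begin{remark}
Approximations of the form \eqref{SIP} were known for particular statistics, notably functions of normalized sums \cite{CH,BHo} and of maxima \cite{Fa}. Let $S_k$ be a standard Gaussian random walk. For $Y_k=S_k/\sqrt k$ we have $s_n^2\sim4\log n$, so \eqref{SIP} gives equality in \eqref{LIL}. For $Y_k=I(S_k\le0)-1/2$ we have
\[
\frac{s_n^2}{\log n}\to\frac1\pi\int_0^1\frac{\arcsin\sqrt u}u\,du=\log2 .
\]
Hence the order in \eqref{Kol} is optimal, and the best constant lies in $[\sqrt{\log2},1]$. We do not determine this constant.
\end{remark}

The same ideas decide which invariant events occur infinitely often. Let $I_0=\{1\}$ and $I_j=(2^{j-1},2^j]\cap\mathbb N$ for $j\ge1$.

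\begin{theorem}\label{T5}
\begin{enumerate}
\item If $\{B_k\}$ are transitive events and $\sum_k\PP(B_k)/k=\infty$, then
\[
\sum_{k=1}^n\frac{I(B_k)}k\Big/\sum_{k=1}^n\frac{\PP(B_k)}k\to1\as
\]
\item If $\{B_k\}$ are symmetric events, then $\PP(B_k\ \mathrm{i.o.})$ is $0$ or $1$ according as $\sum_j\PP(\bigcup_{k\in I_j}B_k)$ converges or diverges.
\end{enumerate}
\end{theorem}

For example, if $T_n$ is transitive and $\PP(T_n>t_n)\ge1/\log n$ for large $n$, then a.s.\ $T_n>t_n$ infinitely often. Thus the lower half of a law of the iterated logarithm follows from one-dimensional tail estimates alone.

Section \ref{S2} gives applications and extends the ASLT to step-reinforced random walks. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, Theorem \ref{T3} in Section \ref{S4}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S5}. Section \ref{S6} and Appendix A contain the proofs for reinforced walks. The letters $C$ and $c$ stand for positive constants whose values are unimportant.

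\section{Applications and step-reinforced random walks}\label{S2}

We begin with four direct consequences of Theorem \ref{T1}. The first three concern symmetric statistics, so Theorems \ref{T3} and \ref{T4} apply to them as well.

\begin{enumerate}
\item \emph{Random matrices.} Take an infinite real symmetric matrix with independent centered entries. Assume that the off-diagonal entries are i.i.d.\ with variance $1$ and the diagonal entries are i.i.d.\ with finite variance. Let $\lambda_n$ be the largest eigenvalue of its $n\times n$ corner. Lee and Yin \cite{LY} proved that $n^{1/6}(\lambda_n-2\sqrt n)$ converges to the Tracy--Widom law if and only if $x^4\PP(|X_{\{1,2\}}|>x)\to0$. Under this condition the sequence therefore obeys the ASLT. The condition allows an infinite fourth moment, in which case $\limsup\lambda_n/\sqrt n=\infty$ a.s.

\item \emph{Random graphs.} Let the $X_{\{i,j\}}$ be uniform on $[0,1]$, and join $i,j\in[n]$ when $X_{\{i,j\}}\le1/n$. The size of the largest component, divided by $n^{2/3}$, obeys the ASLT with the limit found by Aldous \cite{Al}.

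\item \emph{Arbitrary random walks.} For every random walk $S_k$ in $\mathbb R^d$ and all Borel sets $B_k$,
\[
\frac1{\log n}\sum_{k=1}^n\frac{I(S_k\in B_k)-\PP(S_k\in B_k)}k\to0\as
\]
For continuous symmetric real steps and $B_k=(0,\infty)$, this is a theorem of Erd\H{o}s and Hunt \cite{EH}.

\item \emph{Random walks on groups.} If the $X_i$ are i.i.d.\ in a measurable group and $\varphi_n$ is measurable and invariant under conjugation, then $\varphi_n(X_1\cdots X_n)$ is invariant under cyclic shifts. Hence every limit theorem for the eigenvalues of products of i.i.d.\ invertible matrices has an almost sure version.
\end{enumerate}

Now let $\{X_n\}$ be i.i.d.\ non-degenerate real variables, and fix $p\in[0,1)$ and $\eta\in\{-1,1\}$. For $n\ge2$ let $\varepsilon_n$ be Bernoulli with parameter $p$ and let $U_n$ be uniform on $[n-1]$, all these variables being independent. Put $\varepsilon_1=0$ and
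\[
\tilde X_n=\begin{cases}X_n,&\varepsilon_n=0,\\ \eta\tilde X_{U_n},&\varepsilon_n=1,\end{cases}\qquad
\tilde S_n=\sum_{i=1}^n\tilde X_i,\qquad \tilde G_n=\frac1n\sum_{i=1}^n\tilde S_i .
\]
Then $\tilde S_n$ is the positively ($\eta=1$) or negatively ($\eta=-1$) step-reinforced random walk \cite{Be1,Be2}, and $\tilde G_n$ is its center of mass. We call the case $\eta=1$, $p=1/2$ \emph{critical}. Set $d_k=1/(k\log(k+1))$ in the critical case and $d_k=1/k$ otherwise, and let $D_n=\sum_{k=1}^nd_k$.

The sequences $\tilde S_n$ and $\tilde G_n$ are in general not transitive statistics, but the conclusion of Theorem \ref{T1} on weak convergence still holds.

\begin{theorem}\label{T6}
Suppose that $\eta=-1$ or $p\le1/2$. Let $\{L_n\}$ be either $\{\tilde S_n\}$ or $\{\tilde G_n\}$, and let $T_n=(L_n-b_n)/a_n$ with arbitrary constants $a_n>0$ and $b_n$. For every law $\nu$ on $\mathbb R$,
\[
\frac1{D_n}\sum_{k=1}^nd_k\delta_{T_k}\Rightarrow\nu\ \ \mathrm{a.s.}
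\quad\Longleftrightarrow\quad
\frac1{D_n}\sum_{k=1}^nd_k\mathcal L(T_k)\Rightarrow\nu .
\]
\end{theorem}

\begin{remark}
For $\tilde S_n$ with finite variance and the classical normalization, the ASLT is Theorem 2.2 of \cite{HWD}. Theorem \ref{T6} needs no moments and allows any normalization and any limit. With $p=0$ it covers the center of mass of every non-degenerate real random walk. The restriction on $p$ cannot be removed. If $\eta=1$, $p>1/2$ and $\E X_1^2<\infty$, then $n^{-p}(\tilde S_n-n\E X_1)$ converges a.s.\ to a non-degenerate variable \cite{Be1}, so the averages converge to a random point mass.
\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

The first lemma is Hoeffding's inequality \cite{Ho,DKS} in the form we need. Permutations of $[n]$ are extended by the identity outside $[n]$, and $\F_0$ is trivial.

\begin{lemma}\label{L1}
Let $0\le k\le n\le N$ with $n\ge1$. If $Y\in L^2(\F_N)$ is invariant under a group $\Gamma$ acting transitively on $[n]$, then
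\[
\Var\big(\E(Y|\F_k)\big)\le\frac kn\Var(Y).
\]
\end{lemma}

\begin{proof}
Write the orthogonal Hoeffding decomposition $Y-\E Y=\sum_SY_S$, where $S$ runs over the nonempty families of nonempty subsets of $[N]$. Let $\bigcup S$ denote the union of the members of $S$. For $\pi\in\Gamma$, invariance gives
\[
\Var\big(\E(Y|\F_k)\big)=\Var\big(\E(Y|X_e,\ e\subset\pi[k])\big)=\sum_S\|Y_S\|_2^2\,I\Big(\bigcup S\subset\pi[k]\Big).
\]
Average over $\pi\in\Gamma$. Each $\bigcup S$ is nonempty, and any given point belongs to $\pi[k]$ for at most a fraction $k/n$ of the permutations.
\end{proof}

The next lemma uses the martingale approximation of Gordin \cite{Go}.

\begin{lemma}\label{L2}
Let $\{Z_k\}$ be centered transitive statistics and put $z_j=\sum_{k\in I_j}\|Z_k\|_2$. If $\sum_jz_j^2<\infty$, then $\sum_kZ_k$ converges a.s. In particular, for transitive statistics $Y_k$,
\begin{equation}\label{series}
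\sum_k\frac{\Var(Y_k)}k<\infty\quad\Longrightarrow\quad\sum_k\frac{Y_k-\E Y_k}k\ \text{ converges a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_j=\sum_{k\in I_j}Z_k$. For $i<j$, Lemma \ref{L1} gives
\[
\|\E(\xi_j|\F_{2^i})\|_2\le2^{(i-j+1)/2}z_j .
\]
Hence $|\E\xi_i\xi_j|\le2^{(i-j+1)/2}z_iz_j$, and $\xi=\sum_j\xi_j$ converges in $L^2$. Moreover,
\[
\Big\|\E(\xi|\F_{2^i})-\sum_{j\le i}\xi_j\Big\|_2\le\sum_{j>i}2^{(i-j+1)/2}z_j ,
\]
and the right side is square summable in $i$. By martingale convergence, $\sum_{j\le i}\xi_j\to\xi$ a.s. Also $\sum_{k\in I_j}|Z_k|\to0$ a.s., because its $L^2$ norm is at most $z_j$. This proves the first assertion. The second follows from the Cauchy--Schwarz inequality and $\sum_{k\in I_j}1/k\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\sum_k1/(kh_k^2)<\infty$, we may apply \eqref{series} to $Y_k=f_k(T_k)/h_k$. Kronecker's lemma gives \eqref{center}. On a separable metric space, weak convergence of probability measures is determined by a countable family of bounded continuous functions. Applying \eqref{center} to each of them shows that \eqref{mean} implies \eqref{ASLT}. The converse was noted above.
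\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
1. Let $Y_k'=Y_kI(|Y_k|\le h_k)$ and $Y_k''=Y_k-Y_k'$. Since $h_k-h_{k-1}=1/k$, comparison with integrals gives
\begin{align*}
\sum_k\frac{\E (Y_k')^2}{kh_k^2}&\le C\,\E\int_0^\infty\Big(\frac{Y^2}{s^2}\wedge1\Big)ds=2C\,\E Y<\infty,\\
\sum_k\frac{\E|Y_k''|}{kh_k}&\le C\,\E\Big(Y\sum_{k:\,h_k<Y}\frac1{kh_k}\Big)\le C\,\E\big(Y(1+\log^+Y)\big)<\infty .
\end{align*}
By \eqref{series}, the series $\sum_k(Y_k-\E Y_k)/(kh_k)$ converges a.s. Kronecker's lemma finishes the proof.

2. Give each sample point a uniform coordinate, and let $V_n$ be the fractional part of the sum of the first $n$ of them. The $V_n$ are symmetric statistics, and they are i.i.d.\ uniform. If $\int f\,d\nu=\infty$, let $T_n$ be a function of $V_n$ with law $\nu$ and apply Theorem \ref{T1} to $f\wedge m$, $m\ge1$. So we may assume $\int f\,d\nu<\infty$.

For each fixed $K$, Fubini's theorem gives
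\[
\sum_{j\ge1}\frac1j\int fI(Kj<f\le2^{j/2})\,d\nu=\int f\sum_{j\ge1}\frac{I(2\log_2f\le j<f/K)}j\,d\nu=\infty,
\]
because the inner sum exceeds $\frac12\log f$ when $f$ is large. We can therefore choose $1\le K_j\uparrow\infty$ so slowly that $\sum_jp_j=\infty$, where
\[
E_j=\{K_jj<f\le2^{j/2}\},\qquad p_j=\frac1{K_jj}\int_{E_j}f\,d\nu .
\]
Note that $\nu(E_j)\le p_j\to0$. Call $j\ge1$ active if $0<p_j<1/2$.

For each active $j$, give every sample point an additional independent Bernoulli mark of type $j$. Choose its parameter so that the event $C_j$, that one of the first $2^{j-1}$ points has a mark of type $j$, has probability $p_j$. For $n\in I_j$, let $B_n$ be the event that one of the first $n$ points has such a mark. Then $B_n$ is symmetric, $B_n\supset C_j$, and $p_j\le\PP(B_n)\le2p_j$. Define probability measures
\[
\nu_n^0=\nu(\,\cdot\,|E_j^c),\qquad \nu_n^1=\frac{\nu-(1-\PP(B_n))\nu_n^0}{\PP(B_n)} .
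\]
The second is nonnegative since $\PP(B_n)\ge\nu(E_j)$. Let $T_n$ be the $V_n$-quantile of $\nu_n^1$ on $B_n$, and of $\nu_n^0$ on $B_n^c$. For all remaining $n$, let $T_n$ be the $V_n$-quantile of $\nu$. Each $T_n$ is symmetric and has law $\nu$.

Condition on all the marks and suppose that $C_j$ occurs. Then
\[
W_j=\sum_{n\in I_j}\frac{f(T_n)I(T_n\in E_j)}n
\]
is a sum of independent variables with values in $[0,2^{1-j/2}]$. Its mean is at least $K_jj/4$, and its variance is at most $2^{1-j/2}$ times its mean. Chebyshev's inequality yields
\[
\PP(C_j,\ W_j<K_jj/8)\le32\cdot2^{-j/2}.
\]
The $C_j$ are independent and their probabilities have infinite sum. By the two Borel--Cantelli lemmas, a.s.\ $W_j\ge K_jj/8$ for infinitely many $j$. Since $h_{2^j}\le j+1$ and $K_j\to\infty$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

We will repeatedly use the following fact: if $Y$ is invariant under all permutations of $[m]$, then $\E(Y|\F_m)$ is a symmetric statistic of order $m$. The next lemma adapts the operator method for Markov chains with a spectral gap \cite{LePe,JSF}. Here Lemma \ref{L1} supplies a gap of order $1/k$ at step $k$.

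\begin{lemma}\label{L3}
If $\psi_k>0$ are symmetric statistics with $\E\psi_k\le1$, then
\[
\E\exp\Big(\sum_{k=1}^n\frac{1-1/\psi_k}{2k}\Big)\le1 .
\]
\end{lemma}

\begin{proof}
Put $w_k=\exp((1-1/\psi_k)/(2k))$. Define $g_n=1$ and $g_{k-1}=\E(w_kg_k|\F_{k-1})$ for $k=n,\dots,1$. Each $g_k$ is a bounded symmetric statistic of order $k$, and $g_0=\E(w_1\cdots w_n)$.

Let $y=w_kg_k$. By the Cauchy--Schwarz inequality, $(\E y)^2\le\E(y^2/\psi_k)$. Lemma \ref{L1} and the inequality $1+u\le e^u$ give
\[
\E g_{k-1}^2\le\Big(1-\frac1k\Big)\E y^2+\frac1k(\E y)^2
\le\E\Big[g_k^2w_k^2\Big(1+\frac{1/\psi_k-1}k\Big)\Big]\le\E g_k^2 .
\]
Hence $g_0\le1$.
\end{proof}

\begin{proof}[Proof of \eqref{Bern}]
We may assume $v_n>0$. For $0<t<1/2$, set
\[
\theta_k=\frac{2t^2\Var(Y_k)}{1-2t},\qquad a=1+2\theta_k,\qquad\psi_k=\frac1{a-2tY_k}>0 .
\]
From the identity $\frac1{a-y}=\frac1a+\frac y{a^2}+\frac{y^2}{a^2(a-y)}$ we obtain
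\[
\E\psi_k\le\frac1a+\frac{4t^2\Var(Y_k)}{a^2(1-2t)}=\frac1a+\frac{a-1}{a^2}\le1 .
\]
Lemma \ref{L3} now gives
\[
\E\exp\Big(t\sum_{k=1}^n\frac{Y_k}k\Big)\le\exp\Big(\frac{2t^2v_n}{1-2t}\Big).
\]
Apply Markov's inequality with $t=1/(2+\sqrt{2v_n/x})$.
\end{proof}

For real symmetric statistics $T_k$, define
\[
\Delta_n=\max_{m\le n}\sup_{y}\Big|\sum_{k=1}^m\frac{I(T_k\le y)-\PP(T_k\le y)}k\Big| .
\]

\begin{lemma}\label{L4}
For each $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$, such that for $x\ge1$ and $h=h_n\ge3$,
\[
\PP\big(\Delta_n>(1+\varepsilon)\sqrt{2hx}+C(x+\log h)\log^2h\big)\le Ce^{-x}.
\]
\end{lemma}

\begin{proof}
We may assume that the $T_k$ have continuous laws. Indeed, add an independent uniform coordinate to each $X_{\{i\}}$, let $V_k$ be the maximum of the first $k$ of them, and replace $T_k$ by $T_k-\delta V_k$. The original $\Delta_n$ is at most the lower limit of the new ones as $\delta\downarrow0$, so Fatou's lemma applies.

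Let $F(y)=h^{-1}\sum_{k\le n}\PP(T_k\le y)/k$ and $J_k=(h_{k-1}/h,h_k/h]$, with $h_0=0$. Define a random measure on $(0,1]^2$ by
\[
\Lambda(J\times J')=h\sum_{k=1}^n|J\cap J_k|\,I(F(T_k)\in J'),\qquad\bar\Lambda=\Lambda-\E\Lambda .
\]
Both marginals of $\E\Lambda$ equal $h$ times Lebesgue measure. Almost surely,
\[
\Delta_n\le\sup_{s,u}\big|\bar\Lambda((0,s]\times(0,u])\big| .
\]
Since $kh|J\cap J_k|\le1$, inequality \eqref{Bern} applies to $\pm\bar\Lambda(J\times J')$ with
\begin{equation}\label{vrect}
v_n\le h\min\{1/4,|J|,|J'|\}.
\end{equation}

Let $L=\lceil\log_2h\rceil$. By monotonicity, restricting $s,u$ to multiples of $2^{-L}$ lowers the supremum by at most $2$. Fix an integer $l\ge1$. By binary expansion, each remaining rectangle is a disjoint union of the following pieces:
\begin{itemize}
\item one rectangle $(0,s']\times(0,u']$, possibly empty, where $s',u'$ are multiples of $2^{-l}$;
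\item at most one dyadic rectangle of size $2^{-a}\times2^{-b}$ for each pair $(a,b)$ of nonnegative integers with $l<\max(a,b)\le L$.
\end{itemize}
There are $4^l$ nonempty rectangles of the first kind. Apply \eqref{Bern} to them with parameter $x$. For each $m$ there are $2m+1$ pairs with $\max(a,b)=m$, and at most $4^m$ dyadic rectangles for each pair. Apply \eqref{Bern} to these with parameter $x+2m$. As $4<e^2$, the total exceptional probability is at most $C4^le^{-x}$. Outside the exceptional event, \eqref{vrect} gives
\begin{align*}
\Delta_n&\le2+\sqrt{2hx}+2x+\sum_{l<m\le L}(2m+1)\Big(\sqrt{8h2^{-m}(x+2m)}+2(x+2m)\Big)\\
&\le\sqrt{2hx}\Big(1+2\sum_{m>l}(2m+1)^{3/2}2^{-m/2}\Big)+CL^2(x+L).
\end{align*}
It remains to choose $l$ large in terms of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of \eqref{Kol}]
Let $n_i$ be the first $n$ with $h_n\ge(1+\varepsilon)^i$. Apply Lemma \ref{L4} with $n=n_i$ and $x=(1+\varepsilon)\log i$. The Borel--Cantelli lemma and the monotonicity of $\Delta_n$ give
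\[
\limsup_{n\to\infty}\frac{\Delta_n}{\sqrt{2h_n\log\log h_n}}\le(1+\varepsilon)^2\as
\]
Let $\varepsilon\downarrow0$ and use $h_n\sim\log n$.
\end{proof}

\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $\sigma_k^2=\Var(Y_k)$. Lemma \ref{L1} gives $|\E Y_kY_l|\le\sigma_k\sigma_l\sqrt{k/l}$ for $k\le l$. Using $2\sigma_k\sigma_l\le\sigma_k^2+\sigma_l^2$, we get
\[
s_n^2\le\sum_{k=1}^n\frac{\sigma_k^2}k\Big(\sum_{l\le k}(kl)^{-1/2}+\sum_{l>k}k^{1/2}l^{-3/2}\Big)\le4\sum_{k=1}^n\frac{\sigma_k^2}k .
\]

We first construct an approximating martingale. Let $\Pi_k$ be the operator that averages over the permutations of $[k]$. For $n\le k$, the operator $u\mapsto\E(\Pi_ku|\F_n)-\E u$ has norm at most $\sqrt{n/k}$ on $L^2(\F_k)$, and at most $2$ on $L^\infty(\F_k)$. The Riesz--Thorin theorem therefore gives
\[
\|\E(Y_k|\F_n)\|_r\le2(n/k)^{1/r}\|Y_k\|_r .
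\]
Consequently the variables
\[
R_n=\sum_{k>n}\frac{\E(Y_k|\F_n)}k
\]
are symmetric statistics bounded in $L^r$, and $M_n=A_n+R_n$ is a centered martingale. Put $\zeta_0=M_1$ and, for $j\ge1$,
\[
\zeta_j=M_{2^j}-M_{2^{j-1}}=\sum_{k\in I_j}\frac{Y_k}k+R_{2^j}-R_{2^{j-1}} .
\]
The $\zeta_j$ are bounded in $L^r$, and $\zeta_j$ is invariant under the permutations of $[2^{j-1}]$.

Let $q=r/2\in(1,2]$ and fix $\beta\in(1/q,1)$. We will use Chow's strong law \cite[Theorem 2.18]{HH}: if martingale differences are bounded in $L^q$, then the sum of the first $J$ of them is $o(J^\beta)$ a.s. We claim that
\begin{equation}\label{quad}
\sum_{j\le J}(\zeta_j^2-\E\zeta_j^2)=o(J^\beta)\as
\end{equation}
Set $Q_j=\E(\zeta_j^2|\F_{2^{j-1}})$ for $j\ge1$. Chow's law handles the sum of $\zeta_j^2-Q_j$. The $Q_j$ are symmetric statistics of order $2^{j-1}$, bounded in $L^q$. With $Q_j'=Q_jI(Q_j\le j^\beta)$,
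\[
\sum_j\big(j^{-2\beta}\E(Q_j')^2+j^{-\beta}\E(Q_j-Q_j')\big)\le C\sum_jj^{-q\beta}<\infty .
\]
Apply Lemma \ref{L2} with $Z_{2^{j-1}}=j^{-\beta}(Q_j'-\E Q_j')$ and all other $Z_k$ equal to zero. It follows that $\sum_jj^{-\beta}(Q_j-\E Q_j)$ converges a.s. Kronecker's lemma gives \eqref{quad}.

By the martingale Skorokhod embedding \cite[Theorem A.1]{HH}, on an extended space we can write
\[
M_{2^J}=W(t_J),\qquad t_J=\tau_0+\dots+\tau_J,
\]
where $\tau_j\ge0$, $\E\tau_j^q\le C\E|\zeta_j|^{r}$, and the $\tau_j-\zeta_j^2$ are martingale differences for a suitable filtration. Chow's law and \eqref{quad} yield
\[
t_J=\E M_{2^J}^2+o(J^\beta)\as
\]
Next, the variables
\[
\max_{n\in I_J}|A_n-M_{2^J}|\le\sum_{k\in I_J}\frac{|Y_k|}k+|R_{2^J}|
\]
are bounded in $L^r$. Since $r\beta/2>1$, they are $o(J^{\beta/2})$ a.s. As $\E M_{2^J}^2=O(J)$, the same bound shows that $s_n^2=\E M_{2^J}^2+O(\sqrt J)$ uniformly for $n\in I_J$. Hence $|t_J-s_n^2|=o(J^\beta)$ a.s., uniformly for such $n$.

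Almost surely, the increments of $W$ over subintervals of $[0,CJ]$ of length at most $J^\beta$ are $O(J^{\beta/2}\sqrt{\log J})$; see \cite[Theorem 1.2.1]{CR}. Taking $\beta$ close to $2/r$ proves \eqref{SIP}. Finally, \eqref{LIL} follows from \eqref{SIP}, the bound on $s_n^2$, and the law of the iterated logarithm for $\sup_{t\le T}|W(t)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
1. Let $e_n=1+\sum_{k\le n}\PP(B_k)/k$. Then $\sum_k\PP(B_k)/(ke_k^2)\le1$. Apply \eqref{series} to $Y_k=I(B_k)/e_k$ and use Kronecker's lemma.

2. The convergent case is the Borel--Cantelli lemma. Put $C_j=\bigcup_{k\in I_j}B_k$. This event belongs to $\F_{2^j}$ and, for $j\ge1$, is invariant under the permutations of $[2^{j-1}]$. By Lemma \ref{L1}, for $i<j$,
\[
|\Cov(I(C_i),I(C_j))|\le2^{(i-j+1)/2}\sqrt{\PP(C_i)\PP(C_j)} .
\]
Thus $N_J=\sum_{j\le J}I(C_j)$ satisfies $\Var(N_J)\le C\,\E N_J$. If $\E N_J\to\infty$, then $N_J\to\infty$ in probability, and hence a.s.\ by monotonicity.
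\end{proof}

\section{Proof of Theorem \ref{T6}}\label{S6}

In this section $\F_k=\sigma(X_i,\varepsilon_i,U_i:i\le k)$. Constants may depend on $p$, on the law of $X_1$ and on the test function, but not on $a_n$ or $b_n$. Define
\[
\ell_n=\begin{cases}n^{1-p},&\eta=-1,\\ n^{1-2p},&\eta=1,\ p<1/2,\\ \log(n+1),&\eta=1,\ p=1/2.\end{cases}
\]
Put $(M,u_n)=(n^{1/8},n\ell_n)$ in the critical case, and $(M,u_n)=(1,n)$ otherwise. For fixed $n$ we can write $L_n=\sum_{j\le n}w_jX_j$, where the $w_j$ depend only on $(\varepsilon_i,U_i)_{i\le n}$. The following estimate is proved in Appendix A.

\begin{prop}\label{P}
The variable $\Theta=\sum_{j\le n}(w_j^2\wedge M^2)$ satisfies $\PP(\Theta<cu_n)\le Cn^{-1/2}$.
\end{prop}

It leads to a substitute for Lemma \ref{L1}.

\begin{lemma}\label{L5}
If $f$ is Lipschitz with compact support, then for $1\le k\le n$,
\[
\E\big|\E(f(T_n)|\F_k)-\E f(T_n)\big|\le C(\ell_k/\ell_n)^{1/4}.
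\]
\end{lemma}

\begin{proof}
Denote the left side by $\delta$, and put $\rho=\ell_k/\ell_n$ and $V(x)=\E(X_1^2\wedge x^2)$. In the critical case we may assume $k\le\sqrt n$, since otherwise $\rho\ge1/2$; we then set $\lambda=a_n\sqrt{k/n}$. In the other cases set $\lambda=a_n$. Always $\lambda\le a_n/M$. Let
\[
\kappa=u_nV(\lambda)/a_n^2>0 .
\]
We prove one bound for small $\kappa$ and one for large $\kappa$.

\emph{First bound.} Build a second walk by resampling $(X_i,\varepsilon_i,U_i)_{i\le k}$ independently, and let $T_n'$ be its statistic. Then $\delta\le\E|f(T_n)-f(T_n')|$. In both walks, replace by zero each of the first $k$ innovations $X_i$ whose modulus exceeds $\lambda$. The probability that this changes anything is at most
\[
2kV(\lambda)/\lambda^2\le C\kappa\rho .
\]
Let $\xi_m$ be the difference between the $m$th steps of the modified walks, and put $\Xi_m=\sum_{i\le m}\xi_i$ and $q_m=\sum_{i\le m}\E\xi_i^2$.

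For $m\le k$ we have $\E\xi_m^2\le4V(\lambda)$. For $m\ge k$ we have $\xi_{m+1}=\eta\varepsilon_{m+1}\xi_{U_{m+1}}$, so $q_{m+1}=(1+p/m)q_m$. Therefore
\[
q_m\le CV(\lambda)k(m/k)^p,\qquad\E\xi_{m+1}^2\le CV(\lambda)(k/m)^{1-p}\qquad(m\ge k).
\]
For every $m\ge1$, the conditional mean of $\xi_{m+1}$ given the past of both walks is $\eta p\,\Xi_m/m$. Hence
\[
\E\Xi_{m+1}^2=(1+2\eta p/m)\E\Xi_m^2+\E\xi_{m+1}^2 .
\]
If $\eta=-1$ or $p=0$, this gives $\E\Xi_m^2\le q_n$ for $m\le n$. If $\eta=1$ and $p>0$, it gives
\[
\E\Xi_m^2\le CV(\lambda)n^{2p}\Big(\sum_{i\le k}i^{-2p}+k^{1-p}\sum_{i>k}i^{-1-p}\Big)\le CV(\lambda)n^{2p}\ell_k .
\]
In all cases $\max_{m\le n}\E\Xi_m^2\le Ca_n^2\kappa\rho$. The two modified versions of $L_n$ differ by $\Xi_n$ or by $n^{-1}\sum_{m\le n}\Xi_m$. Since $f$ is bounded and Lipschitz,
\begin{equation}\label{b1}
\delta\le C\min\{1,\kappa\rho+\sqrt{\kappa\rho}\}\le C\sqrt{\kappa\rho}.
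\end{equation}

\emph{Second bound.} Since $f$ has compact support,
\[
\delta\le2\E|f(T_n)|\le C\sup_x\PP(x\le L_n\le x+a_n).
\]
We use Esseen's concentration inequality \cite[Chapter III, \S2]{Pe}. For independent variables $Z_j$ with symmetrizations $Z_j^s$, it states that
\[
\sup_x\PP\Big(x\le\sum_jZ_j\le x+a\Big)\le C\Big(\sum_j\E\big((Z_j^s/a)^2\wedge1\big)\Big)^{-1/2}.
\]
Put $V^s(x)=\E((X_1-X_2)^2\wedge x^2)$. Non-degeneracy gives $V^s(x)\ge c(1\wedge x^2)$. If $\mu$ is a median of $X_1$, the weak symmetrization inequality then gives
\[
V(x)\le4V^s(x)+2(\mu^2\wedge x^2)\le CV^s(x).
\]
As $\lambda\le a_n/M$, for every real $w$ we obtain
\[
\E\big(w^2(X_1-X_2)^2\wedge a_n^2\big)\ge(w^2\wedge M^2)V^s(a_n/M)\ge c(w^2\wedge M^2)V(\lambda).
\]
Apply Esseen's inequality conditionally on $(\varepsilon_i,U_i)_{i\le n}$ and use Proposition \ref{P}. This yields
\begin{equation}\label{b2}
\delta\le C(\kappa^{-1/2}+n^{-1/2}).
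\end{equation}
Now use \eqref{b1} if $\kappa\le\rho^{-1/2}$, and \eqref{b2} otherwise, noting that $\rho\ge c/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $f$ be as in Lemma \ref{L5}. Then $|\Cov(f(T_k),f(T_n))|\le C(\ell_k/\ell_n)^{1/4}$ for $k\le n$. In each case $\sum_{k\le n}d_k\ell_k^{1/4}\le C\ell_n^{1/4}$, so
\[
\Var\Big(\sum_{k=1}^nd_kf(T_k)\Big)\le CD_n .
\]
Let $n_i$ be the first $n$ with $D_n\ge i^2$. By Chebyshev's inequality and the Borel--Cantelli lemma,
\[
\frac1{D_n}\sum_{k=1}^nd_k\big(f(T_k)-\E f(T_k)\big)\to0\as
\]
along $\{n_i\}$. Since $f$ is bounded and $D_{n_{i+1}}/D_{n_i}\to1$, the convergence holds along all integers. Countably many such $f$ determine vague convergence, and vague convergence of probability measures to a probability measure is weak convergence. This proves one implication. The other follows by dominated convergence.
\end{proof}

\section*{Appendix A\quad Proof of Proposition \ref{P}}

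It suffices to treat large $n$. Write $L_n=\sum_{i\le n}c_i\tilde X_i$, where $c_i=1$ for the walk and $c_i=(n-i+1)/n$ for the center of mass. In both cases $c_i\ge1/2$ for $i\le m:=\lfloor n/2\rfloor$.

Form a forest on $[n]$ by joining $i$ to $U_i$ whenever $\varepsilon_i=1$. Its roots are the $j$ with $\varepsilon_j=0$. For a root $j$, the coefficient $w_j$ is the sum of $\pm c_i$ over the tree of $j$, with all signs positive if $\eta=1$. All other $w_j$ vanish. Changing one pair $(\varepsilon_i,U_i)$ moves only the subtree of $i$, and so alters at most two coefficients. The Efron--Stein inequality gives
\[
\Var(\Theta)\le2nM^4\le2n^{3/2}.
\]
By Chebyshev's inequality, it remains to show that $\E\Theta\ge cu_n$.

Outside the critical case, consider $n/4\le j\le m$. With probability at least
\[
(1-p)\prod_{i=j+1}^n\Big(1-\frac1{i-1}\Big)=(1-p)\frac{j-1}{n-1}\ge c,
\]
the vertex $j$ is isolated, and then $w_j\ge1/2$. Thus $\E\Theta\ge cn$.

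In the critical case, let $j\le m$ and condition on $\varepsilon_j=0$, an event of probability at least $1/2$. Let $N_j(i)$ be the number of vertices of $[i]$ in the tree of $j$. At step $i+1$ it increases by one with conditional probability $N_j(i)/(2i)$. Hence
\[
\E N_j(m)=\prod_{i=j}^{m-1}\Big(1+\frac1{2i}\Big)\ge c\sqrt{m/j},\qquad
\E\big[N_j(m)(N_j(m)+1)\big]=\frac{2m}j .
\]
By the Paley--Zygmund inequality, $N_j(m)\ge c\sqrt{n/j}$ with probability at least $c$. Since $w_j\ge N_j(m)/2$ and $M^2=n^{1/4}$, it follows that $\E(w_j^2\wedge M^2)\ge cn/j$ for $n^{3/4}\le j\le m$. Summing over these $j$ gives $\E\Theta\ge cn\log n$. \qed

\begin{thebibliography}{99}\small
\bibitem{Al} D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997).
\bibitem{BC} I. Berkes and E. Cs\'aki, A universal result in almost sure central limit theory, \emph{Stochastic Process. Appl.} 94 (2001).
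\bibitem{BD} I. Berkes and H. Dehling, Some limit theorems in log density, \emph{Ann. Probab.} 21 (1993).
\bibitem{BH} I. Berkes and S. H\"ormann, Some optimal conditions for the ASCLT, \emph{J. Theoret. Probab.} 37 (2024).
\bibitem{BHo} I. Berkes and L. Horv\'ath, Almost sure invariance principles for logarithmic averages, \emph{Studia Sci. Math. Hungar.} 33 (1997).
\bibitem{Be1} J. Bertoin, Universality of noise reinforced Brownian motions, in \emph{In and Out of Equilibrium 3}, Birkh\"auser, 2021.
\bibitem{Be2} J. Bertoin, Counterbalancing steps at random in a random walk, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{Br} G. A. Brosamler, An almost everywhere central limit theorem, \emph{Math. Proc. Cambridge Philos. Soc.} 104 (1988).
\bibitem{CH} M. Cs\"org\H{o} and L. Horv\'ath, Invariance principles for logarithmic averages, \emph{Math. Proc. Cambridge Philos. Soc.} 112 (1992).
\bibitem{CR} M. Cs\"org\H{o} and P. R\'ev\'esz, \emph{Strong Approximations in Probability and Statistics}, Academic Press, 1981.
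\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp, Remarks on the maximum correlation coefficient, \emph{Bernoulli} 7 (2001).
\bibitem{EH} P. Erd\H{o}s and G. A. Hunt, Changes of sign of sums of random variables, \emph{Pacific J. Math.} 3 (1953).
\bibitem{Fa} I. Fahrner, A strong invariance principle for the logarithmic average of sample maxima, \emph{Stochastic Process. Appl.} 93 (2001).
\bibitem{FS} I. Fahrner and U. Stadtm\"uller, On almost sure max-limit theorems, \emph{Statist. Probab. Lett.} 37 (1998).
\bibitem{Go} M. I. Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.} 10 (1969).
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{Ho} W. Hoeffding, A class of statistics with asymptotically normal distribution, \emph{Ann. Math. Statist.} 19 (1948).
\bibitem{HKM} H. Holzmann, S. Koch and A. Min, Almost sure limit theorems for $U$-statistics, \emph{Statist. Probab. Lett.} 69 (2004).
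\bibitem{HWD} Z. Hu, W. Wang and L. Dong, Strong approximations in the almost sure central limit theorem and limit behavior of the center of mass, arXiv:2407.03659.
\bibitem{IL98} I. A. Ibragimov and M. A. Lifshits, On the convergence of generalized moments in almost sure central limit theorem, \emph{Statist. Probab. Lett.} 40 (1998).
\bibitem{IL99} I. A. Ibragimov and M. A. Lifshits, On almost sure limit theorems, \emph{Teor. Veroyatnost. i Primenen.} 44 (1999).
\bibitem{JSF} B. Jiang, Q. Sun and J. Fan, Bernstein's inequalities for general Markov chains, arXiv:1805.10721.
\bibitem{LP} M. T. Lacey and W. Philipp, A note on the almost sure central limit theorem, \emph{Statist. Probab. Lett.} 9 (1990).
\bibitem{LY} J. O. Lee and J. Yin, A necessary and sufficient condition for edge universality of Wigner matrices, \emph{Duke Math. J.} 163 (2014).
\bibitem{LePe} C. A. Le\'on and F. Perron, Optimal Hoeffding bounds for discrete reversible Markov chains, \emph{Ann. Appl. Probab.} 14 (2004).
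\bibitem{Pe} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{Sch} P. Schatte, On strong versions of the central limit theorem, \emph{Math. Nachr.} 137 (1988).
\end{thebibliography}

\end{document}
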